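\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathfrak h}
\newcommand{\cH}{\mathcal H}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cU}{\mathcal U}
\newcommand{\cW}{\mathcal W}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\slim}{s-lim}

\begin{document}

\title[Completeness for a short-range radial force]{Asymptotic completeness for Schr\"odinger operators with a short-range radial force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H=-\Delta+V$ on $\R^d$, $d\ge2$, where $V$ is bounded and $|\partial_rV|$ has a decreasing integrable majorant. No angular regularity is assumed. We construct modified wave operators and prove that they are complete at all energies above $\limsup_{|x|\to\infty}V$. Denisov had proved existence, without completeness, for $d=3$ and $\partial_rV=O(r^{-1-\gamma})$, $\gamma>1/2$, under further assumptions. For $V\to0$ we also determine exactly which majorants $w$ guarantee that Denisov's own wave operators exist: those with $\int^\infty r^2w(r)^2dr<\infty$. In that case they too are complete.
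\end{abstract}
\maketitle

\section{Introduction}

\subsection{Known results}
Let $H=-\Delta+V$ on $\cH=L^2(\R^d)$ and $r=|x|$. Let $B\ge0$ be the Laplace--Beltrami operator on $\h=L^2(S^{d-1})$, and let $V(r)$ denote multiplication by $V(r\,\cdot)$ on $\h$. For real $k\ne0$ let $Y_k(r)$ be the unitary solution, in the Duhamel sense, of
\begin{equation}\label{eq:Y}
2ik\,Y_k'(r)=\big(r^{-2}B+V(r)\big)Y_k(r),\qquad Y_k(1)=I.
\end{equation}
Define unitary operators on $\cH$ by
\begin{equation}\label{eq:E}
(\cE(t)f)(x)=(2it)^{-d/2}e^{ir^2/4t}\,\big[Y_k(r)\hat f(k\,\cdot)\big](x/r),\qquad k=\frac r{2t}.
\end{equation}
The main theorem of Denisov \cite{D1} says that $\cW_\pm=\slim_{t\to\pm\infty}e^{itH}\cE(t)$ exist if $d=3$, $V\in C^2$ and
\begin{equation}\label{eq:den}
|V|\le Cr^{-\gamma},\quad|\partial_rV|\le Cr^{-1-\gamma},\quad|\partial_r^2V|\le Cr^{-1-2\gamma},\qquad\tfrac12<\gamma<1.
\end{equation}
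See also the survey \cite{D2}. The theorem does not identify the ranges of $\cW_\pm$, and I know of no later improvement of it.

It is classical that conditions on $\partial_rV$ alone give a limiting absorption principle and absolute continuity; see \cite{IkS,La} and, for non-decaying potentials, \cite{IS1}. The completeness theorems known to me also need angular derivatives. For general long-range potentials the best results assume
\[
|\partial^\alpha V|\le C\langle x\rangle^{-\gamma-|\alpha|},\qquad|\alpha|\le2,\quad\gamma>0,
\]
or an integral version of this condition, up to a short-range term. They are due to H\"ormander \cite[Ch.~XXX]{Ho}, Derezi\'nski and G\'erard \cite[Ch.~4]{DG}, and Ito and Skibsted \cite{IS2}. When $\gamma>1/2$, a bound on the full gradient suffices \cite{DG}. Potentials of order zero with a regular angular profile are treated in \cite{ACH,HMV,HS}. Without any structure scattering can fail altogether: Becker and Yang \cite{BY} recently constructed potentials with $\int|x|^{1-d}V^2dx<\infty$ and pure point spectrum.

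\subsection{New results}
Throughout, $d\ge2$ and the following holds.

\medskip\noindent\textbf{Hypothesis (H).} $V=V_L+V_S$, where $V_L,V_S$ are bounded real Borel functions. For $r\ge1$, $V_L$ is locally absolutely continuous on each ray, and
\[
|\partial_rV_L(x)|\le w(r),\qquad|V_S(x)|\le w_S(r),
\]
where $w,w_S:[1,\infty)\to[0,\infty)$ are nonincreasing and integrable.
\medskip

The limit $V_\infty(\theta)=\lim_{r\to\infty}V_L(r\theta)$ exists uniformly. Put $\lambda_*=\operatorname{ess\,sup}V_\infty$. For example, (H) holds for
\[
V(r\theta)=h_0(\theta)+\sum_{n\ge1}n^{-2}\phi(2^{-n}r)h_n(\theta),
\]
with real $\phi\in C_c^\infty(1,2)$ and arbitrary Borel functions $h_n:S^{d-1}\to[-1,1]$.

Identify $\cH$ with $L^2((0,\infty);\h)$ by $u\mapsto r^{(d-1)/2}u(r\,\cdot)$. Fix $0\le\zeta\in C_c^\infty(0,1)$ with $\int\zeta=1$. For $r\ge1$ put
\[
V_0(r)=\int V_L(r+s)\zeta(s)\,ds,\qquad A(r)=r^{-2}B+V_0(r).
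\]
Let $\lambda_0>\lambda_*$ be arbitrary. Choose $b\in(\lambda_*,\lambda_0)$ and $\kappa\in C^\infty(\R)$ with positive derivative, such that $\kappa(s)=s$ for $s\le b$ and $\kappa(s)=\lambda_0-1/s$ for large $s$. For $\lambda>\lambda_0$ define bounded operators
\[
K(r)=\kappa(A(r)),\qquad P_\lambda(r)=(\lambda-K(r))^{1/2}.
\]
Thus $P_\lambda$ is $\sqrt{\lambda-A}$, truncated before the turning point. We replace \eqref{eq:Y} by the unitary evolution on the sphere
\begin{equation}\label{eq:U}
U_\lambda'(r)=iP_\lambda(r)U_\lambda(r),\qquad U_\lambda(1)=I,
\end{equation}
and use the comparison dynamics
\begin{equation}\label{eq:cU}
(\cU(t)g)(r)=\frac{\1_{r\ge1}}{\sqrt{4\pi}}\int_{\lambda_0}^\infty e^{-it\lambda}P_\lambda(r)^{-1/2}U_\lambda(r)g(\lambda)\,d\lambda .
\end{equation}

\begin{theorem}\label{thm:1}
Assume {\rm(H)} and let $\lambda_0>\lambda_*$. For every $g\in L^2((\lambda_0,\infty);\h)$ with compact support in $(\lambda_0,\infty)$, the limit
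\[
W_+g=\lim_{t\to+\infty}e^{itH}\cU(t)g
\]
exists in $\cH$. The map $W_+$ extends to a unitary operator from $L^2((\lambda_0,\infty);\h)$ onto $\Ran\1_{(\lambda_0,\infty)}(H)$, and $e^{-itH}W_+=W_+e^{-it\lambda}$. The same holds as $t\to-\infty$, with $-i$ in place of $i$ in \eqref{eq:U}.
\end{theorem}

\begin{theorem}\label{thm:2}
{\rm(a)} Assume {\rm(H)}, $V_\infty=0$ and
\begin{equation}\label{eq:L2}
\int_1^\infty r^2w(r)^2\,dr<\infty .
\end{equation}
Then Denisov's wave operators $\cW_\pm=\slim_{t\to\pm\infty}e^{itH}\cE(t)$ exist and intertwine $-\Delta$ with $H$. They are asymptotically complete:
\[
\Ran\cW_\pm=\Ran\1_{(0,\infty)}(H)=\cH_{\rm ac}(H)=\cH_{\rm pp}(H)^\perp .
\]

{\rm(b)} Let $w\ge0$ be any nonincreasing integrable function for which \eqref{eq:L2} fails, and let $V(x)=-\int_{\max(|x|,1)}^\infty w$. Then, for every nonzero radial $f\in\cH$, $e^{itH}\cE(t)f$ converges neither as $t\to+\infty$ nor as $t\to-\infty$.
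\end{theorem}

Theorem~\ref{thm:2}(a) contains the theorem of \cite{D1} and adds completeness. It removes the smoothness assumption and the bound on $\partial_r^2V$, and it reaches the sharp decay threshold. Theorem~\ref{thm:1} goes beyond that threshold. It covers every $\gamma>0$, logarithmic decay, and potentials that do not decay at all. It makes no claim at energies $\le\lambda_*$.

\subsection{Method}
Completeness rests on two estimates. Lemma~\ref{lem:escape} shows that solutions of \eqref{eq:U} leave the spectral region where $A(r)$ is substantially above $\lambda_*$, with a bound that is integrable against $dr/r$ and uniform in the starting radius. Lemma~\ref{lem:low} shows that generalized eigenfunctions of $H$ avoid this region as well. The proofs use functions of $A(r)$ in place of pseudodifferential operators, so $V$ is never differentiated in the angles.

Several ingredients are borrowed. An evolution on the sphere as modifier, and the cancellation $(r^2A)'=(r^2V_0)'$ used in Section~\ref{sec:den}, come from \cite{D1}. Square-root (``one-way'') equations like \eqref{eq:U} are familiar in acoustics, and commutator correctors are standard in adiabatic theory. Section~\ref{sec:res} follows the classical arguments of Kato, Agmon and Simon \cite{K2}, \cite[\S XIII.13]{RS} and the multiplier method, in the spaces of Agmon and H\"ormander \cite{AH}. It is included because we need these estimates under (H).

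\subsection{Notation}
The norm of $\h$ is $|\cdot|$. Inner products are linear in the first entry. A prime denotes $\partial_r$, and a dot denotes the derivative of a function of a spectral variable. Constants are uniform for $\lambda$ in compact sets. Negative times follow from positive times by complex conjugation, so we treat only $W_+$ and $\cW_+$.

Put $\omega=w+w_S+r^{-3/2}$. This function is nonincreasing and integrable, so $r\omega(r)\to0$. The map $r\mapsto V_0(r)$ is smooth in norm, and on $r\ge1$
\begin{equation}\label{eq:H}
H=-\partial_r^2+A(r)+Q(r),\qquad\|V_0'\|\le w,\qquad\|V_0''\|+\|Q\|\le C\omega,
\end{equation}
where $Q=V-V_0+(d-1)(d-3)/(4r^2)$. We write $L=B^{1/2}/r$, so that $A=L^2+V_0$.

\section{Generalized eigenfunctions}\label{sec:res}

Let $\cB^*$ be the space of scalar or $\h$-valued functions with
\[
\|u\|_*^2=\sup_{R\ge1}\frac1R\int_0^R|u|^2dr<\infty .
\]
Let $\cB_0^*$ be the closed subspace where $R^{-1}\int_0^R|u|^2\to0$ as $R\to\infty$. Put $\|f\|_\cB=\sup\{\int|f||u|\,dr:\|u\|_*\le1\}$, so that $\|f\|\le\|f\|_\cB$. Functions defined for $r\ge1$ are extended by zero. If $\rho\ge0$ is nonincreasing and integrable, the layer-cake formula gives
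\begin{equation}\label{eq:tail}
\int_R^\infty\rho|u|^2\le\Big(R\rho(R)+\int_R^\infty\rho\Big)\|u\|_*^2,\qquad R\ge1.
\end{equation}
The factor in parentheses tends to zero as $R\to\infty$.

For $u\in H^2_{\rm loc}(\R^d)$ and $r\ge1$ put $N^2=|u|^2+|u'|^2+|Lu|^2$. If $(H-z)u=f$ with $z$ in a bounded set, Caccioppoli's inequality gives
\begin{equation}\label{eq:cacc}
\int_1^RN^2\le C\int_0^{2R}(|u|^2+|f|^2).
\end{equation}
Solutions of $(H-\lambda)u=0$ are always understood to lie in $H^2_{\rm loc}(\R^d)$.

\begin{lemma}\label{lem:lap}
Let $I\subset(\lambda_*,\infty)$ be a compact interval and $\lambda\in I$.
\begin{enumerate}
\item[(a)] If $(H-\lambda)u=0$ and $\liminf_{r\to\infty}N(r)=0$, then $u=0$. In particular, every solution in $\cB_0^*$ vanishes.
\item[(b)] If $(H-\lambda)u=0$ and $u\in\cB^*$, then $N\in\cB^*$ and $Lu\in\cB_0^*$.
\item[(c)] $\|(H-\lambda-i\epsilon)^{-1}f\|_*\le C_I\|f\|_\cB$ for $0<\epsilon\le1$.
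\end{enumerate}
\end{lemma}

\begin{proof}
Take $r_0$ so large that, for $r\ge r_0$, $\lambda-V_0\ge c>0$ and $r\omega$ is sufficiently small. Suppose $(H-\lambda-i\epsilon)u=f$. The function
\[
\mathsf E=|u'|^2+\ip{(\lambda-V_0)u}u-|Lu|^2
\]
is locally absolutely continuous, and
\begin{equation}\label{eq:en}
\mathsf E'=\frac2r|Lu|^2-\ip{V_0'u}u+2\re\ip{Qu-i\epsilon u-f}{u'}.
\end{equation}

(a) For $r\ge r_0$ we have
\[
\mathsf E'\ge\frac2r|Lu|^2-C\omega(\mathsf E+|Lu|^2)\ge-C\omega\mathsf E.
\]
If $\mathsf E$ were positive at a point of $[r_0,\infty)$, then $\liminf\mathsf E>0$, contrary to the hypothesis. So $\mathsf E\le0$ on $[r_0,\infty)$. Put $v=r^\tau u$ and
\begin{align*}
\mathsf E_\tau&=|v'|^2+\Big\langle\Big(\lambda-V_0+\frac{\tau(\tau+1)}{r^2}-\frac1r\Big)v,v\Big\rangle-|Lv|^2\\
&=r^{2\tau}\Big[\mathsf E+\frac\tau r(|u|^2)'+\Big(\frac{\tau(2\tau+1)}{r^2}-\frac1r\Big)|u|^2\Big].
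\end{align*}
The equation for $v$ gives
\[
\frac{(r^2\mathsf E_\tau)'}r=(4\tau+2)|v'|^2+2\re\ip{(rQ-1)v}{v'}+\ip{(2(\lambda-V_0)-rV_0'-r^{-1})v}v .
\]
This is nonnegative for $r\ge r_0$ and all large $\tau$. Suppose $u(r_1)\ne0$ for some $r_1\ge r_0$. For large $\tau$ we have $\mathsf E_\tau(r_1)>0$, so $\mathsf E_\tau>0$ on $[r_1,\infty)$. Since $\mathsf E\le0$, this forces $(|u|^2)'>0$ for all large $r$, contradicting $\liminf N=0$. Thus $u$ has compact support. By unique continuation for $|\Delta u|\le C|u|$ \cite[\S XIII.13]{RS}, $u=0$. The second assertion follows from \eqref{eq:cacc}.

(b) By \eqref{eq:cacc}, $N\in\cB^*$. Hence $\liminf\mathsf E<\infty$, and $\omega N^2\in L^1$ by \eqref{eq:tail}. Integrating \eqref{eq:en} gives $\int_1^\infty|Lu|^2dr/r<\infty$, which implies $Lu\in\cB_0^*$.

(c) Let $u=(H-\lambda-i\epsilon)^{-1}f$ and $m_R=r/(r+R)$, $R\ge1$. Since $0<m_R'\le m_R/r$, \eqref{eq:en} gives
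\[
(m_R\mathsf E)'\ge c\,m_R'N^2-Cm_R(\omega N^2+\epsilon N^2+|f|N),\qquad r\ge r_0.
\]
Integrate from $s$ to $\infty$, using $N\in L^2$, and average over $s\in[r_0,r_0+1]$. We have $m_R'\ge1/(4R)$ on $[1,R]$. On $[1,r_0+1]$, both $m_R$ and $m_R\omega$ are comparable to $1/R$. Therefore
\begin{equation}\label{eq:mor}
\frac1R\int_1^RN^2\le C\int_1^\infty m_R\,\omega N^2+C\int_1^\infty(\epsilon N^2+|f|N).
\end{equation}

If (c) fails, there are $u_n=(H-\lambda_n-i\epsilon_n)^{-1}f_n$ with $\|u_n\|_*=1$, $\|f_n\|_\cB\to0$ and $\lambda_n\to\lambda\in I$. Then
\[
\epsilon_n\le\epsilon_n\|u_n\|^2=|\im\ip{f_n}{u_n}|\to0.
\]
By \eqref{eq:cacc}, $N_n$ is bounded in $\cB^*$ and the last integral in \eqref{eq:mor} tends to zero. By elliptic regularity, a subsequence of $u_n$ converges in $H^1_{\rm loc}$ to a solution of $(H-\lambda)u=0$. By \eqref{eq:tail}, $\omega N_n^2\to\omega N^2$ in $L^1$. Hence
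\[
\frac1R\int_1^RN^2\le C\int_1^\infty m_R\,\omega N^2\longrightarrow0\qquad(R\to\infty),
\]
and $u=0$ by (a). Now \eqref{eq:mor} and $m_R\le1$ give $\|u_n\|_*\to0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:exp}
The spectrum of $H$ in $(\lambda_*,\infty)$ is purely absolutely continuous. Let $I$ be as above and $f\in\Ran\1_I(H)$. There are solutions $u_\lambda\in\cB^*$ of $(H-\lambda)u_\lambda=0$, defined for a.e.\ $\lambda\in I$, with
\[
\int_I\|u_\lambda\|_*^2\,d\lambda\le C_I\|f\|^2,\qquad e^{-itH}f=\int_Ie^{-it\lambda}u_\lambda\,d\lambda\quad\text{in }L^2_{\rm loc}(\R^d).
\]
For every bounded, nonincreasing, integrable $\rho\ge0$ on $(0,\infty)$,
\begin{equation}\label{eq:smooth}
\int_\R\|\rho^{1/2}e^{-itH}f\|^2dt\le C_{I,\rho}\|f\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:lap}(c) on a slightly larger interval. Stone's formula gives $\|\1_J(H)\phi\|^2\le C|J|\,\|\phi\|_\cB^2$ for intervals $J\subset I$, which proves absolute continuity. Let $\mu$ be the spectral measure of $f$. By duality,
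\begin{equation}\label{eq:dual}
\|\1_{r<R}\1_J(H)f\|^2\le CR\,|J|\,\mu(J),\qquad R\ge1.
\end{equation}
So $\lambda\mapsto\1_{r<R}\1_{(-\infty,\lambda]}(H)f$ is an absolutely continuous function with values in a Hilbert space. It is therefore the integral of its derivative. Letting $R$ run through the integers, these derivatives define $u_\lambda$, and $\|u_\lambda\|_*^2\le C\,d\mu/d\lambda$. Applying \eqref{eq:dual} to $(H-\lambda)f$ and shrinking $J$ to $\lambda$ shows that $(H-\lambda)u_\lambda=0$. The formula for $e^{-itH}f$ is the spectral theorem. Finally, \eqref{eq:smooth} follows from Plancherel's theorem and \eqref{eq:tail}.
\end{proof}

\section{The operator $A(r)$}

\subsection{Functional calculus}
We use an elementary case of the Daletskii--Krein calculus; see \cite{BS}. Let $c_0=1+\sup|V_L|$ and $Z=(A+c_0)^{-1}$, so that $0\le Z\le1$. Call a function of $s\in[1-c_0,\infty]$ a \emph{symbol} if it is a smooth function of $z=(s+c_0)^{-1}\in[0,1]$. Symbols $\phi(s_1,s_2)$ are defined in the same way, using $(z_1,z_2)\in[0,1]^2$.

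Extend a symbol $\phi(s_1,s_2)$ to a smooth periodic function $\sum\phi_{mn}e^{imz_1+inz_2}$. For a bounded operator $X$ put
\[
\phi[X]=\sum_{m,n}\phi_{mn}\,e^{imZ}Xe^{inZ}.
\]
Then $\|\phi[X]\|\le C_\phi\|X\|$. In an orthonormal eigenbasis of $A(r)$ with eigenvalues $\mu_j$, the matrix of $\phi[X]$ is $\phi(\mu_j,\mu_l)X_{jl}$. In particular it does not depend on the extension.

On $D(B)$ we have $A'=-\frac2r(A-V_0)+V_0'$. Hence
\[
Z'=\frac2r(Z-c_0Z^2)-Z\Big(\frac2rV_0+V_0'\Big)Z,\qquad\|Z'\|\le\frac Cr,\qquad\|Z''\|\le C\omega .
\]
Differentiating the Fourier series by Duhamel's formula gives, for every symbol $\phi$,
\begin{equation}\label{eq:slow}
\|T\|\le C,\quad\|T'\|\le C/r,\quad\|T''\|\le C\omega\qquad\text{if }T=\phi(A)\text{ or }T=\phi[V_0].
\end{equation}
For a symbol of one variable, the divided difference
\[
\phi^\Delta(s_1,s_2)=\frac{\phi(s_1)-\phi(s_2)}{s_1-s_2}=-z_1z_2\,\frac{\phi(s_1)-\phi(s_2)}{z_1-z_2}
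\]
is a symbol. The same differentiation shows that the matrix of $\phi(A)'$ is that of $Z'$ multiplied by the divided difference of $\phi$ with respect to $z$. That is,
\begin{equation}\label{eq:DK}
\phi(A)'=-\frac2rA\dot\phi(A)+\frac2r\phi^\Delta[V_0]+\phi^\Delta[V_0'].
\end{equation}
This also holds on $D(B)$ when $\phi(s)-s$ is a symbol.

For $\lambda>\lambda_0$ we have $P=P_\lambda=p(A)$, where $p=(\lambda-\kappa)^{1/2}$. This is a positive symbol whose $z$-derivative does not vanish on $[0,1]$. Consequently, \emph{a symbol that vanishes on the diagonal $s_1=s_2$ is $p(s_1)-p(s_2)$ times a symbol}. Also, $P-p(\infty)$ is $Z$ times a smooth function of $Z$, so $P(r)$ is a norm-continuous family of bounded operators on $D(B)$. Thus $U_\lambda(r)$ maps $D(B)$ onto itself, and $U_\lambda(\cdot)h$ is $C^1$ in $D(B)$ for $h\in D(B)$.

Fix numbers $\lambda_*<a_0<a_1<a_2<a_3<b$, and put
\[
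\Pi(r)=\1_{(-\infty,a_1]}(A(r)),\qquad\Pi_{\rm hi}(r)=\1_{(a_2,\infty)}(A(r)).
\]

\subsection{Decay of the high-energy part}
Let $\delta>0$ be the constant in \eqref{eq:delta} below. For $R\ge1$ and $r>0$ set
\[
\omega_R(r)=\omega(\max(r,R)),\qquad\rho_R(r)=\int_0^1\omega_R(r\sigma)\sigma^\delta d\sigma=\frac1r\int_0^r\omega_R(s)\Big(\frac sr\Big)^\delta ds .
\]
The function $\rho_R$ is positive, bounded and nonincreasing, and
\begin{equation}\label{eq:rho}
\omega_R\le(1+\delta)\rho_R,\qquad\|\rho_R\|_{L^1}=\delta^{-1}\|\omega_R\|_{L^1}\to0\quad(R\to\infty).
\end{equation}

\begin{lemma}\label{lem:escape}
Let $\lambda>\lambda_0$, $y'=iP_\lambda y$ and $y(1)\in D(B)$. Then
\[
|\Pi_{\rm hi}y(r)|\le Cr\rho_1(r)\,|(1+B)y(1)|,\qquad r\ge1.
\]
If $y(R)\in\Ran\Pi(R)$ for some $R\ge1$, then, with $C$ independent of $R$,
\[
|\Pi_{\rm hi}y(r)|\le Cr\rho_R(r)\,|y(R)|,\qquad r\ge R.
\]
\end{lemma}

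\begin{proof}
Normalize $|y|=1$. Choose $F\in C^\infty(\R)$ that vanishes on $(-\infty,a_1]$, has $\dot F>0$ on $(a_1,\infty)$, equals $e^{-1/(s-a_1)}$ just to the right of $a_1$, and equals $s$ for large $s$. For some $\delta>0$,
\begin{equation}\label{eq:delta}
(s-a_0)\dot F(s)\ge\delta F(s)\qquad\text{for all }s.
\end{equation}
The functions $F_1=\dot F^{1/2}$, $F_2=(F/(1+F))^{1/2}$ and $F^\Delta$ are symbols.

We claim that $F^\Delta=F_2(s_1)\phi_1+\phi_2F_2(s_2)$ for some symbols $\phi_1,\phi_2$. Near a point with both coordinates finite, use
\[
F^\Delta=\big(\sqrt{F(s_1)}+\sqrt{F(s_2)}\big)(\sqrt F)^\Delta .
\]
Near a point with $s_j=\infty$, divide by $F_2(s_j)$, which is nonzero there. A partition of unity proves the claim. It follows that
\begin{equation}\label{eq:sqrt}
|\ip{F^\Delta[V_0']y}y|\le C\omega|F_2(A)y|\le C\omega\ip{F(A)y}y^{1/2}.
\end{equation}

The middle term of \eqref{eq:DK} need not be integrable, and we modify it by a corrector. Since $F^\Delta-F_1(s_1)F_1(s_2)$ vanishes on the diagonal,
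\[
\xi(s_1,s_2)=2i\,\frac{F^\Delta(s_1,s_2)-F_1(s_1)F_1(s_2)}{p(s_2)-p(s_1)}
\]
is a symbol. The operator $X=\xi[V_0]$ is self-adjoint, and
\[
i[X,P]=-2F^\Delta[V_0]+2F_1(A)V_0F_1(A).
\]
With $M=1+\sup_r\|X\|$, put
\[
q(r)=\ip{F(A)y}y+\frac1r\ip{(X+M)y}y\ \ge\ \ip{F(A)y}y+\frac1r .
\]
As $P$ commutes with $F(A)$, \eqref{eq:slow} and \eqref{eq:DK} give
\[
q'=-\frac2r\ip{(A-V_0)F_1(A)y}{F_1(A)y}+\ip{F^\Delta[V_0']y}y+O(r^{-2}).
\]
We have $V_0\le a_0$ for large $r$, and so $V_0\le a_0+C/r$ for all $r\ge1$. Using \eqref{eq:delta}, \eqref{eq:sqrt} and $r^{-2}\le\omega\sqrt q$, we obtain
\[
q'\le-\frac{2\delta}rq+C\omega\sqrt q .
\]
Therefore
\[
\sqrt{q(r)}\le\Big(\frac Rr\Big)^\delta\sqrt{q(R)}+C\int_R^r\omega(s)\Big(\frac sr\Big)^\delta ds,\qquad r\ge R\ge1.
\]
The integral is at most $r\rho_R(r)$. Since $\omega(R)\ge R^{-3/2}$, also $R^{-1/2}(R/r)^\delta\le(1+\delta)r\rho_R(r)$. Now $q(1)\le C|(1+B)y(1)|^2$, while $q(R)\le C/R$ if $y(R)\in\Ran\Pi(R)$. Both assertions follow, because $|\Pi_{\rm hi}y|^2\le q/F(a_2)$.
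\end{proof}

\subsection{Approximate solutions}
Fix a real smooth function $\chi$ equal to $1$ on $(-\infty,a_3]$ and to $0$ on $[b,\infty)$.

\begin{lemma}\label{lem:wkb}
For $\lambda>\lambda_0$ there are bounded operators $\Gamma_\lambda(r):\h\to D(B)$, smooth in $r\ge1$ and $\lambda$, such that every solution of $y'=iP_\lambda y$ satisfies
\begin{gather}
\Gamma y=\chi(A)P^{-1/2}y+O(|y|/r),\qquad(\Gamma y)'=i\chi(A)P^{1/2}y+O(|y|/r),\label{eq:lead}\\
|(H-\lambda)(\Gamma y)|\le C\omega|y|+Cr^{-1}|\Pi_{\rm hi}y|.\label{eq:err}
\end{gather}
\end{lemma}

\begin{proof}
Put $\beta=\chi p^{-1/2}$ and
\[
\vartheta(s_1,s_2)=2\beta^\Delta(s_1,s_2)p(s_2)+\beta(s_1)p^\Delta(s_1,s_2).
\]
On the diagonal, $\vartheta=2\dot\beta p+\beta\dot p=2\dot\chi p^{1/2}$. Let $\chi_1$ be smooth, equal to $1$ on $(-\infty,a_2]$ and to $0$ on $[a_3,\infty)$. Then $\vartheta\chi_1(s_2)$ vanishes on the diagonal. Define
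\[
\xi_1=\frac{2i\,\vartheta(s_1,s_2)\chi_1(s_2)}{s_1-s_2},\qquad X_1=\xi_1[V_0],\qquad\Gamma=\beta(A)+\frac{X_1}r .
\]
Since $(s_1-s_2)^{-1}=z_1z_2/(z_2-z_1)$, both $\xi_1$ and $(s_1+c_0)\xi_1$ are symbols. So $\Gamma$ maps into $D(B)$, and \eqref{eq:lead} follows from \eqref{eq:slow}.

Using $P^2=\lambda-K$, we compute
\[
(-\partial_r^2+A-\lambda)(\Gamma y)=\big[-\Gamma''-2i\Gamma'P-i\Gamma P'+A\Gamma-\Gamma K\big]y.
\]
Since $\kappa(s)=s$ on the supports of $\beta$ and $\chi_1$,
\[
A\Gamma-\Gamma K=\frac{2i}r\vartheta[V_0]\chi_1(A).
\]
By \eqref{eq:slow} and \eqref{eq:DK},
\[
-\Gamma''-2i\Gamma'P-i\Gamma P'=\frac{4i}rA\dot\chi(A)P^{1/2}-\frac{2i}r\vartheta[V_0]+O(\omega).
\]
The sum of these two operators is
\[
\frac{4i}rA\dot\chi(A)P^{1/2}-\frac{2i}r\vartheta[V_0](1-\chi_1(A))+O(\omega).
\]
Its first two terms are $O(1/r)$ and vanish on $\Ran(1-\Pi_{\rm hi})$. Since $Q\Gamma=O(\omega)$, \eqref{eq:err} follows.
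\end{proof}

\subsection{Exact solutions}

\begin{lemma}\label{lem:low}
If $\lambda>\lambda_*$, $(H-\lambda)u=0$ and $u\in\cB^*$, then $(1-\Pi)u\in\cB_0^*$.
\end{lemma}

\begin{proof}
Let $\ell=L^2(1+L^2)^{-1}$. Then $\|\ell'\|+\|\ell''\|\le C/r$, and $\ell u\in\cB_0^*$ by Lemma~\ref{lem:lap}(b). For nonreal $z$ put $v=\ell(A-z)^{-1}u\in\cB^*$. By \eqref{eq:slow} and $u''=(A+Q-\lambda)u$,
\[
v''-(z-\lambda)v=\ell u+O(N/r)\in\cB_0^*.
\]
Cut $v$ off smoothly near $r=1$ and extend it by zero to $\R$. The result is tempered, and $z-\lambda\notin\R$. So it is the convolution of a $\cB_0^*$ function with an exponentially decaying kernel, and $v\in\cB_0^*$. The functions $(s-z)^{-1}$ span a dense subspace of $C_0(\R)$. Hence
\[
\ell\phi(A)u\in\cB_0^*\qquad\text{for all }\phi\in C_0(\R).
\]

Take $\phi\in C_c((a_0,\infty))$ and $u_1=\phi(A)u$. Then $|(1+L^2)u_1|\le C|u|$. For large $r$ we have $a_0-V_0\ge c>0$, so
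\[
c|u_1|^2\le\ip{L^2u_1}{u_1}=\ip{\ell u_1}{(1+L^2)u_1}\le C|\ell u_1||u|.
\]
Thus $u_1\in\cB_0^*$. It follows that $\1_{(a_1,M]}(A)u\in\cB_0^*$ for every $M$. For large $M$, $|\1_{(M,\infty)}(A)u|^2\le CN^2/M$. Since $N\in\cB^*$, we may let $M\to\infty$.
\end{proof}

\section{Wave packets}

For $G(r,\lambda)\in\h$ with compact support in $\lambda$, write
\[
\check G(t,r)=(4\pi)^{-1/2}\int e^{-it\lambda}G(r,\lambda)\,d\lambda,\qquad\|G(r)\|_2^2=\int|G(r,\lambda)|^2d\lambda .
\]
The next lemma converts estimates at fixed radius into estimates at fixed time.

\begin{lemma}\label{lem:fixed}
Let $T=A$ or $T=K$, and let $R\ge2$. Suppose that $G,G',G'',TG$ are continuous from $[R/2,4R]$ to $L^2(I;\h)$, where $I$ is compact. Put $e=(-\partial_r^2+T-\lambda)G$. If
\[
\|G\|_2\le\epsilon,\qquad\|G'\|_2+R\|e\|_2\le M\qquad\text{on }[R/2,4R],
\]
then $\sup_t\int_R^{2R}|\check G(t,r)|^2dr\le C\epsilon M$, with an absolute constant $C$.
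\end{lemma}

\begin{proof}
Since $T$ is self-adjoint and independent of $\lambda$,
\[
\partial_t|\check G|^2=-2\partial_r\im\ip{\check G'}{\check G}-2\im\ip{\check e}{\check G}.
\]
Multiply by a nonnegative cutoff that equals $1$ on $[R,2R]$, is supported in $(R/2,4R)$, and has derivative $O(1/R)$. Integrate in $r$, and in time from $-\infty$, where $\check G\to0$ by the Riemann--Lebesgue lemma. This bounds the quantity in question by
\[
C\int_{R/2}^{4R}\int_\R\big(R^{-1}|\check G'|+|\check e|\big)|\check G|\,dt\,dr .
\]
By Cauchy--Schwarz and Plancherel, this is at most $C\epsilon M$.
\end{proof}

\begin{lemma}\label{lem:ball}
{\rm(a)} For $g\in C_c^\infty((\lambda_0,\infty);\h)$ there are $0<c_1<c_2$ such that
\[
|(\cU(t)g)(r)|\le C_g(r+|t|)^{-2}\qquad\text{unless }c_1t\le r\le c_2t.
\]
In particular, $\|\cU(t)g\|\to0$ as $t\to-\infty$.

{\rm(b)} For compact $I\subset(\lambda_0,\infty)$, $\cU(t):L^2(I;\h)\to\cH$ is bounded uniformly in $t$.
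\end{lemma}

\begin{proof}
(a) The operators $P_z(r)$, $P_z(r)^{-1/2}$ and $U_z(r)$ are holomorphic for $\re z>\lambda_0$. Let $z=\lambda+i\mu$, with $\lambda\in\operatorname{supp}g$ and $0<|\mu|\le1$. Since $\im\sqrt{z-s}=\mu/(2\re\sqrt{z-s})$, there are constants with $0<\nu_1\le\mu^{-1}\im P_z\le\nu_2$. Hence
\[
\|U_z(r)\|\le e^{-\nu_1\mu(r-1)}\quad(\mu>0),\qquad\|U_z(r)\|\le e^{\nu_2|\mu|(r-1)}\quad(\mu<0).
\]
Use the upper half-plane if $t\le\nu_1r/2$, and the lower half-plane if $t\ge2\nu_2r$. In either case
\[
\|e^{-itz}P_z^{-1/2}U_z\|\le Ce^{-c|\mu|(r+|t|)}.
\]
Let $\tilde g(z)$ be $g(\lambda)+i\mu\dot g(\lambda)$ times a cutoff in $\mu$ that equals $1$ near $0$ and is supported in $(-1,1)$. Then $\bar\partial\tilde g=O(|\mu|)$. Stokes' theorem in the chosen half-plane bounds \eqref{eq:cU} by $C\int_0^1\mu e^{-c\mu(r+|t|)}d\mu$, which proves (a).

(b) Let $\phi\in C_c^\infty(\lambda_0,\infty)$ be real and equal to $1$ on $I$. The kernel of $(\cU(t)\phi)(\cU(t)\phi)^*$ is
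\[
\frac1{4\pi}\int\phi(\lambda)^2P_\lambda(r)^{-1/2}U_\lambda(r)U_\lambda(s)^{-1}P_\lambda(s)^{-1/2}d\lambda .
\]
For $r\ge s$, the argument in the upper half-plane bounds its norm by $C(1+r-s)^{-2}$. For $r<s$ take adjoints. Schur's test, applied first on bounded intervals of $r$, proves (b).
\end{proof}

\section{Proof of Theorem \ref{thm:1}}\label{sec:main}

By Lemma~\ref{lem:ball}(b), it suffices to prove convergence for $g$ in
\[
\cD=C_c^\infty((\lambda_0,\infty);D(B)).
\]
Let $j(r)$ be smooth, equal to $0$ for $r\le3/2$ and to $1$ for $r\ge2$. Put
\begin{equation}\label{eq:Phi}
y_\lambda=U_\lambda g(\lambda),\qquad\Phi_\lambda=j\,\Gamma_\lambda y_\lambda,\qquad e_\lambda=(H-\lambda)\Phi_\lambda,\qquad\psi(t)=\check\Phi(t).
\end{equation}
Write $\rho=\rho_1$. Lemmas~\ref{lem:escape} and~\ref{lem:wkb} give
\begin{equation}\label{eq:erho}
|e_\lambda(r)|\le C_g\rho(r),\qquad|(1-\chi(A))y_\lambda(r)|\le C_gr\rho(r)\to0\quad(r\to\infty).
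\end{equation}

\subsection*{Step 1: $\psi(t)-\cU(t)g\to0$ as $t\to\pm\infty$}
By \eqref{eq:lead}, $\Phi_\lambda-\1_{r\ge1}\chi(A)P_\lambda^{-1/2}y_\lambda$ has norm at most $C|g(\lambda)|$ in $\cH$. The Riemann--Lebesgue lemma gives $\psi(t)-\chi(A)\cU(t)g\to0$.

The remaining part is $(1-\chi(A))\cU(t)g=\check G(t)$, where $G=(1-\chi(A))P^{-1/2}y_\lambda$. By \eqref{eq:slow} and \eqref{eq:erho}, as $r\to\infty$,
\[
G=o(1),\qquad G'=O(1),\qquad(-\partial_r^2+K-\lambda)G=O(1/r).
\]
The interval $[c_1t,c_2t]$ is covered by boundedly many intervals $[R,2R]$ with $R\asymp t$. So the $L^2$ norm of $\check G(t)$ on it tends to zero by Lemma~\ref{lem:fixed}. Outside this interval, and for negative times, use Lemma~\ref{lem:ball}(a). This proves the claim. In particular, $\psi(t)\to0$ as $t\to-\infty$.

\subsection*{Step 2: existence}
Let $I\subset(\lambda_0,\infty)$ be any compact interval whose interior contains $\operatorname{supp}g$. The first estimate of Step 1 and Lemma~\ref{lem:ball}(b) show that $g\mapsto\psi(0)$ is bounded on $L^2(I;\h)$. Hence $\psi\in C^1(\R;\cH)$. In the sense of distributions, $H\psi=i\partial_t\psi+\check e$. Thus $\psi(t)\in D(H)$ and
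\begin{equation}\label{eq:cook}
\partial_t(e^{itH}\psi(t))=ie^{itH}\check e(t).
\end{equation}
It follows that
\[
\1_{I^c}(H)\psi(t)=(4\pi)^{-1/2}\int e^{-it\lambda}\1_{I^c}(H)(H-\lambda)^{-1}e_\lambda\,d\lambda .
\]
Indeed, after multiplication by $e^{itH}$ the two sides have the same derivative, and both vanish at $-\infty$. By the Riemann--Lebesgue lemma, the right side also vanishes at $+\infty$.

For $f\in\Ran\1_I(H)$, \eqref{eq:smooth} gives
\[
\Big|\int_{t_1}^{t_2}\ip{\check e(t)}{e^{-itH}f}dt\Big|\le C\|f\|\Big(\int_{t_1}^{t_2}\|\rho^{-1/2}\check e(t)\|^2dt\Big)^{1/2}.
\]
By \eqref{eq:erho} and Plancherel, $\rho^{-1/2}\check e\in L^2(\R;\cH)$. So $\1_I(H)e^{itH}\psi(t)$ is Cauchy as $t\to+\infty$. Therefore $W_+g$ exists and lies in $\Ran\1_I(H)$. Integrating \eqref{eq:cook} over $\R$ and using Plancherel, we obtain
\begin{equation}\label{eq:stat}
\ip{W_+g}f=i\sqrt\pi\int_I\int_1^\infty\ip{e_\lambda(r)}{u_\lambda(r)}\,dr\,d\lambda,
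\end{equation}
where $u_\lambda$ is associated with $f$ by Lemma~\ref{lem:exp}.

\subsection*{Step 3: isometry}
By \eqref{eq:cook}, $\partial_t\|\psi\|^2=-2\im\ip{\check e}\psi$. Apply Plancherel to $\rho^{-1/2}e$ and $\rho^{1/2}\Phi$, and then integrate by parts in $r$:
\[
\|W_+g\|^2=-\iint\im\ip{e_\lambda}{\Phi_\lambda}\,dr\,d\lambda=\int\lim_{r\to\infty}\im\ip{\Phi_\lambda'}{\Phi_\lambda}\,d\lambda .
\]
By \eqref{eq:lead} and \eqref{eq:erho}, the limit equals $\lim|\chi(A)y_\lambda|^2=|g(\lambda)|^2$. So $W_+$ extends to an isometry into $\Ran\1_{(\lambda_0,\infty)}(H)$. The intertwining relation follows from $\cU(t+s)g=\cU(t)(e^{-is\lambda}g)$.

\subsection*{Step 4: completeness}
The range of $W_+$ is closed and reduces $H$. It therefore suffices to show that $f=0$ whenever $f\perp\Ran W_+$ and $f\in\Ran\1_I(H)$ for a compact interval $I\subset(\lambda_0,\infty)$.

Apply \eqref{eq:stat} to $g=\phi(\lambda)h$, where $\phi\in C_c^\infty(\operatorname{int}I)$ and $h$ runs through a countable dense subset of $D(B)$. For a.e.\ $\lambda\in I$ we obtain
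\begin{equation}\label{eq:orth}
\int_1^\infty\ip{(H-\lambda)(j\,\Gamma_\lambda U_\lambda h)}{u_\lambda}\,dr=0
\end{equation}
for all these $h$. By Lemmas~\ref{lem:escape} and~\ref{lem:wkb} and \eqref{eq:tail}, the left side is continuous in $h\in D(B)$. So \eqref{eq:orth} holds for all $h\in D(B)$. Fix such a $\lambda$ and write $u=u_\lambda\in\cB^*$.

Let $R>2$, and let $h_1\in\Ran\Pi(R)$ be a unit vector. Take $h=U_\lambda(R)^{-1}h_1\in D(B)$ and $\Phi=j\,\Gamma_\lambda U_\lambda h$. Green's identity on $[1,R]$ and \eqref{eq:orth} give
\[
\big(\ip\Phi{u'}-\ip{\Phi'}u\big)(R)=-\int_R^\infty\ip{(H-\lambda)\Phi}u\,dr .
\]
By \eqref{eq:err} and the second part of Lemma~\ref{lem:escape}, $|(H-\lambda)\Phi|\le C\rho_R$ on $[R,\infty)$. By Cauchy--Schwarz and \eqref{eq:tail}, the right side has modulus at most $C\|\rho_R\|_{L^1}\|u\|_*$. By \eqref{eq:lead}, the left side equals
\[
\ip{h_1}{(P^{-1/2}u'+iP^{1/2}u)(R)}+O(N(R)/R).
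\]
Put $v=\Pi(P^{-1/2}u'+iP^{1/2}u)$. Taking the supremum over $h_1$ gives
\[
|v(R)|\le C\|\rho_R\|_{L^1}\|u\|_*+CN(R)/R .
\]
Hence $v\in\cB_0^*$, by \eqref{eq:rho}.

Since $u$ solves the equation in all of $\R^d$, its flux $\im\ip{u'}u$ through every sphere is zero. Consequently
\begin{align*}
|v|^2&=|\Pi P^{-1/2}u'|^2+|\Pi P^{1/2}u|^2+2\im\ip{u'}{\Pi u}\\
&\ge c|\Pi u|^2-2N\,|(1-\Pi)u|.
\end{align*}
By Lemma~\ref{lem:low}, $(1-\Pi)u\in\cB_0^*$. So $\Pi u\in\cB_0^*$ as well, and $u=0$ by Lemma~\ref{lem:lap}(a). This holds for a.e.\ $\lambda\in I$, and therefore $f=\int_Iu_\lambda\,d\lambda=0$. \qed

\section{Proof of Theorem \ref{thm:2}(a)}\label{sec:den}

Now $V_\infty=0$ and $\lambda_*=0$. Since $V\to0$, the negative spectrum of $H$ is discrete. With Lemma~\ref{lem:exp}, this gives $\Ran\1_{(0,\infty)}(H)=\cH_{\rm ac}(H)=\cH_{\rm pp}(H)^\perp$.

\subsection*{Step 1: reduction to $V_0$}
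Replace $f$ by $\varphi(k)=i^{(1-d)/2}k^{(d-1)/2}\hat f(k\,\cdot)\in L^2((0,\infty);\h)$. This is a unitary change of variable, and \eqref{eq:E} becomes
\begin{equation}\label{eq:Ered}
(\cE(t)\varphi)(r)=(2it)^{-1/2}e^{ir^2/4t}Y_k(r)\varphi(k),\qquad k=r/2t.
\end{equation}
Let $Y_k^0$ solve \eqref{eq:Y} with $V_0$ in place of $V$, with $Y_k^0(r)=I$ for $r<1$, and let $\cE^0(t)$ be the corresponding operator. Since $\|V(r)-V_0(r)\|$ is integrable, Duhamel's formula shows that $Y_k^0(r)^*Y_k(r)$ converges in norm to a unitary $\Theta_k$ as $r\to\infty$. By dominated convergence in $k$,
\[
\|\cE(t)\varphi-\cE^0(t)\Theta\varphi\|\to0,\qquad(\Theta\varphi)(k)=\Theta_k\varphi(k).
\]
We may thus replace $Y,\cE$ by $Y^0,\cE^0$, and we drop the superscript. This step does not use \eqref{eq:L2}.

\subsection*{Step 2: comparison of the two evolutions}
Fix $\lambda_0>0$ and let $\lambda=k^2>\lambda_0$, $k>0$. The operators $U_\lambda(r)$ and $e^{ikr}Y_k(r)$ solve, respectively,
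\begin{equation}\label{eq:two}
y'=ip(A)y\qquad\text{and}\qquad y'=i\Big(k-\frac A{2k}\Big)y .
\end{equation}
For both equations, data in $D(B)$ give solutions that are continuous in $D(B)$ and $C^1$ in $\h$. For the second equation this is Kato's theorem \cite{K1}, since the $A(r)$ are self-adjoint on the common domain $D(B)$ and depend smoothly on $r$.

Put $\eta(r)=\int_r^\infty w$ and $\Lambda=r^2A=B+r^2V_0$. Then $\|\Lambda'\|\le2r\eta+r^2w$. Two such solutions $y,\tilde y$ of the same equation satisfy $\ip{\Lambda y}{\tilde y}'=\ip{\Lambda'y}{\tilde y}$. Hence
\[
|\Lambda(r)y(r)|\le|\Lambda(R)y(R)|+|y|\int_R^r\|\Lambda'\|,\qquad r\ge R.
\]
Suppose that $y$ is continuous, solves either equation in \eqref{eq:two} on $[1,R]$, and solves either one on $[R,\infty)$. Then, uniformly in $R$,
\begin{equation}\label{eq:alpha}
|A(r)y(r)|\le C\alpha(r)|(1+B)y(1)|,\qquad\alpha(r)=\frac1r\Big(1+\int_1^r\big(2\eta(s)+sw(s)\big)ds\Big).
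\end{equation}
By \eqref{eq:L2} and Hardy's inequalities, $\eta,\alpha\in L^2(1,\infty)$. Moreover $\eta$ is nonincreasing, $r\alpha$ is nondecreasing, and $rw(r)\le2\eta(r/2)$ for $r\ge2$. It follows that
\begin{equation}\label{eq:little}
\alpha(r)=o(r^{-1/2}),\qquad\int_1^r\alpha=o(r^{1/2}),\qquad\|\Lambda'(r)\|=o(r^{1/2}).
\end{equation}

Since $\kappa(s)=s$ near $0$, we have $|p(s)-k+s/2k|\le Cs^2$ for $s\ge1-c_0$. For $h\in D(B)$ and $r\ge R$, put
\[
y_2(r)=e^{ikr}Y_k(r)h,\qquad y_1(r)=U_\lambda(r)U_\lambda(R)^*y_2(R).
\]
By \eqref{eq:alpha}, $|\ip{y_1}{y_2}'|\le C|Ay_1||Ay_2|\le C_h\alpha^2$. The two solutions have constant norm and agree at $R$, so
\[
|U_\lambda(r)^*y_2(r)-U_\lambda(R)^*y_2(R)|^2=|y_2(r)-y_1(r)|^2\le C_h\int_R^\infty\alpha^2 .
\]
Thus
\[
\Omega_\lambda=\slim_{r\to\infty}U_\lambda(r)^*e^{ikr}Y_k(r)
\]
exists. Exchanging the two equations shows that the adjoints also converge strongly. Hence $\Omega_\lambda$ is unitary, and
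\begin{equation}\label{eq:g}
\varphi\mapsto g,\qquad g(k^2)=(2k)^{-1/2}\Omega_{k^2}\varphi(k),
\end{equation}
is unitary from $L^2((\sqrt{\lambda_0},\infty);\h)$ onto $L^2((\lambda_0,\infty);\h)$. We shall prove that
\begin{equation}\label{eq:goal}
\|\cE(t)\varphi-e^{-itH}W_+g\|\to0\qquad\text{for }\varphi\in C_c^\infty((\sqrt{\lambda_0},\infty);D(B)).
\end{equation}
As $\lambda_0>0$ is arbitrary, Theorem~\ref{thm:2}(a) then follows from Theorem~\ref{thm:1} by density.

\subsection*{Step 3: stationary phase}
The function $\cE(t)\varphi$ is supported in an interval $S_t=[c_1t,c_2t]$, where $c_2>c_1>0$ depend only on $\varphi$. All estimates below are as $t\to\infty$, uniformly in $k$ and for $r/t$ in compact subsets of $(0,\infty)$.

Put $y(r,k)=Y_k(r)\varphi(k)$. For $h\in D(B)$, Duhamel's formula gives
\[
|Y_{k_1}(r)h-Y_k(r)h|\le\Big|\frac1{2k_1}-\frac1{2k}\Big|\int_1^r|A(s)Y_k(s)h|\,ds .
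\]
By \eqref{eq:alpha} and \eqref{eq:little}, $y$ is Lipschitz in $k$ with constant $o(t^{1/2})$, and $|y'|+|Ay|=o(t^{-1/2})$. Define the regularization
\[
\tilde y(r,k)=\iint y(r+t^{1/2}s,\,k+t^{-1/2}\sigma)\,\zeta(s)\zeta(\sigma)\,ds\,d\sigma .
\]
Then
\begin{equation}\label{eq:moll}
\tilde y-y=o(1),\qquad\partial_r^n\tilde y=o(t^{-n/2}),\qquad\partial_k^n\tilde y=o(t^{n/2})\qquad(n=1,2).
\end{equation}
Write $r_1=r+t^{1/2}s$ and $k_1=k+t^{-1/2}\sigma$. With $y$ and $y'$ evaluated at $(r_1,k_1)$,
\[
2iky'-A(r)y=2i(k-k_1)y'+\Big(1-\frac{r_1^2}{r^2}\Big)A(r_1)y+\frac{\Lambda(r_1)-\Lambda(r)}{r^2}\,y=o(1/t).
\]
Hence $2ik\tilde y'-A\tilde y=o(1/t)$. The function
\[
G_t(r,\lambda)=(\sqrt2\,k)^{-1}e^{ikr}\tilde y(r,k),\qquad\lambda=k^2,
\]
therefore satisfies
\begin{equation}\label{eq:Gt}
G_t'=O(1),\qquad(-\partial_r^2+A-\lambda)G_t=o(1/t).
\end{equation}

Completing the square gives
\[
\check G_t(t,r)=(2\pi t)^{-1/2}e^{ir^2/4t}\int e^{-i\sigma^2}m(\sigma)\,d\sigma,\qquad m(\sigma)=\tilde y\big(r,\tfrac r{2t}+t^{-1/2}\sigma\big).
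\]
Every compactly supported $C^2$ function $m$ satisfies
\[
\Big|\int e^{-i\sigma^2}m(\sigma)\,d\sigma-(\pi/i)^{1/2}m(0)\Big|\le C\big(\sup|\partial_\sigma m|+\sup|\partial_\sigma^2m|\big)
\]
with an absolute constant. To see this, subtract $m(0)$, split the integral by a smooth cutoff at $|\sigma|\asymp1$, and integrate by parts twice in the outer part. By \eqref{eq:moll} and \eqref{eq:Ered}, $\check G_t(t,r)-(\cE(t)\varphi)(r)=o(t^{-1/2})$ on $S_t$. Thus
\begin{equation}\label{eq:sp}
\|\check G_t(t)-\cE(t)\varphi\|_{L^2(S_t)}\to0 .
\end{equation}

\subsection*{Step 4: conclusion}
Let $0<\epsilon<1$. Choose $g_1\in\cD$ with $\|g-g_1\|\le\epsilon$, supported in a compact interval independent of $\epsilon$. Let $\Phi$ and $\psi$ be given by \eqref{eq:Phi} for $g_1$.

We have $|\chi(s)p(s)^{-1/2}-k^{-1/2}|\le C|s|$. So \eqref{eq:lead} and \eqref{eq:alpha} give $\|\Phi-k^{-1/2}U_\lambda g_1\|_2=o(1)$. The definition of $\Omega_\lambda$, together with \eqref{eq:g} and \eqref{eq:moll}, gives $\|G_t-k^{-1/2}U_\lambda g\|_2=o(1)$. Using also \eqref{eq:erho} and \eqref{eq:Gt}, we see that $G=G_t-\Phi$ satisfies
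\[
\|G\|_2\le C\epsilon+o(1),\qquad\|G'\|_2\le C,\qquad\|(-\partial_r^2+A-\lambda)G\|_2=o(1/t),
\]
with $C$ independent of $\epsilon$. Lemma~\ref{lem:fixed} and \eqref{eq:sp} yield
\[
\limsup_{t\to\infty}\|\cE(t)\varphi-\psi(t)\|_{L^2(S_t)}^2\le C\epsilon .
\]
By Section~\ref{sec:main}, $\limsup\|\psi(t)-e^{-itH}W_+g\|\le\epsilon$. Letting $\epsilon\to0$ gives
\[
\|\cE(t)\varphi-e^{-itH}W_+g\|_{L^2(S_t)}\to0.
\]
Both functions have norm $\|\varphi\|$, and the first is supported in $S_t$. So the norm of the second outside $S_t$ tends to zero. This proves \eqref{eq:goal}. \qed

\section{Proof of Theorem \ref{thm:2}(b)}

Take $V_L=V$. Then $V_0(r)$ is a scalar function $v(r)\le0$ tending to zero. Its derivative is nonincreasing, and $v'(r)\ge w(r+1)$. Thus $rv'\notin L^2(1,\infty)$. Extend $v$ to $[0,1]$ linearly, with slope $v'(1)$. The reduction in Step 1 of Section~\ref{sec:den} applies and preserves radial functions. On radial functions, $A(r)$ and $K(r)$ both act as $v(r)$.

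Let $\varphi\ne0$ be radial, and fix a compact interval $J\subset(0,\infty)$ with $\|\varphi\|_{L^2(J)}>0$. For $k\in J$ and large $t$, put $r=2tk$ and
\[
\Xi_0(t,k)=tk^2-\frac1{2k}\int_0^rv(s)\,ds,\qquad\Xi(t,k)=\max_{\lambda>0}\Big(\int_0^r\sqrt{\lambda-v(s)}\,ds-t\lambda\Big).
\]
By \eqref{eq:Ered},
\[
(\cE(t)\varphi)(2tk)=(2it)^{-1/2}e^{i\Xi_0(t,k)}\varphi_0(k),
\]
where $\varphi_0$ is independent of $t$ and $|\varphi_0|=|\varphi|$.

The function being maximized is strictly concave in $\lambda$. After division by $t$, it converges to $2k\sqrt\lambda-\lambda$ in $C^\infty_{\rm loc}(0,\infty)$, uniformly for $k\in J$. So for large $t$ it has a unique critical point $\lambda_c$, which is nondegenerate, and $\lambda_c\to k^2$. For any $\lambda_0>0$ and radial $g\in\cD$, scalar stationary phase gives
\[
(\cU(t)g)(2tk)=(2it)^{-1/2}e^{i\Xi(t,k)}\big(\varphi_g(k)+o(1)\big)
\]
uniformly on $J$, where $\varphi_g$ is independent of $t$.

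Suppose that $e^{itH}\cE(t)\varphi\to f$. Then $f$ is radial. It is orthogonal to all eigenvectors of $H$, because $\cE(t)\varphi\to0$ weakly. Hence $f\in\Ran\1_{(0,\infty)}(H)$. By Theorem~\ref{thm:1}, for each $\epsilon>0$ there are $\lambda_0>0$ and $g\in\cD$ with $\|f-W_+g\|\le\epsilon$. Averaging over rotations, we may take $g$ radial. With $\Psi=\Xi_0-\Xi$ we obtain
\[
\limsup_{t\to\infty}\|e^{i\Psi(t,\cdot)}\varphi_0-\varphi_g\|_{L^2(J)}\le\epsilon .
\]
So $e^{i\Psi(t,\cdot)}\varphi_0$ is Cauchy in $L^2(J)$. We show that this is impossible.

Put $p_c(s)=\sqrt{\lambda_c-v(s)}$. Differentiation at fixed $k$ gives
\[
\partial_t\Psi=k^2-v(r)-\big(2kp_c(r)-\lambda_c\big)=(p_c(r)-k)^2 .
\]
The critical point equation is $k^{-1}=r^{-1}\int_0^rp_c(s)^{-1}ds$. The function $p_c$ is uniformly bounded above and away from zero, and $v$ is nondecreasing. Hence
\[
\frac1{p_c(r)}-\frac1k\asymp\frac1r\int_0^r\big(v(r)-v(s)\big)ds=\frac1r\int_0^rsv'(s)\,ds=:\sigma(r).
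\]
Since $v'$ is nonincreasing, $\sigma(r)\ge rv'(r)/2$, and so $\int^\infty\sigma^2=\infty$. Also, $r\sigma(r)$ is nondecreasing and $\sigma(r)/r$ is nonincreasing, so $\sigma(2tk)\asymp\sigma(t)$. Therefore
\[
\partial_t\Psi(t,k)\asymp\sigma(t)^2\qquad\text{uniformly for }k\in J.
\]
It follows that there are $c>0$ and arbitrarily large $t_1<t_2$ with $c\le\Psi(t_2,k)-\Psi(t_1,k)\le1$ for all $k\in J$. This contradicts the Cauchy property. \qed

\begin{thebibliography}{99}

\bibitem{ACH} S. Agmon, J. Cruz-Sampedro, I. Herbst, \emph{Generalized Fourier transform for Schr\"odinger operators with potentials of order zero}, J. Funct. Anal. 167 (1999), 345--369.

\bibitem{AH} S. Agmon, L. H\"ormander, \emph{Asymptotic properties of solutions of differential equations with simple characteristics}, J. Analyse Math. 30 (1976), 1--38.

\bibitem{BY} S. Becker, M. Yang, \emph{Lenses make many points: Pure point spectrum disproves Simon's $L^2$ conjecture}, arXiv:2610.31637.

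\bibitem{BS} M. Sh. Birman, M. Solomyak, \emph{Double operator integrals in a Hilbert space}, Integral Equations Operator Theory 47 (2003), 131--168.

\bibitem{D1} S. A. Denisov, \emph{An evolution equation as the WKB correction in long-time asymptotics of Schr\"odinger dynamics}, Comm. Partial Differential Equations 33 (2008), 307--319; arXiv:0908.4289.

\bibitem{D2} S. A. Denisov, \emph{Multidimensional $L^2$ conjecture: a survey}, arXiv:1203.4255.

\bibitem{DG} J. Derezi\'nski, C. G\'erard, \emph{Scattering Theory of Classical and Quantum $N$-Particle Systems}, Springer, 1997.

\bibitem{HMV} A. Hassell, R. Melrose, A. Vasy, \emph{Spectral and scattering theory for symbolic potentials of order zero}, Adv. Math. 181 (2004), 1--87.

\bibitem{HS} I. Herbst, E. Skibsted, \emph{Quantum scattering for potentials independent of $|x|$: asymptotic completeness for high and low energies}, Comm. Partial Differential Equations 29 (2004), 547--610.

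\bibitem{Ho} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators IV}, Springer, 1985.

\bibitem{IkS} T. Ikebe, Y. Sait\=o, \emph{Limiting absorption method and absolute continuity for the Schr\"odinger operator}, J. Math. Kyoto Univ. 12 (1972), 513--542.

\bibitem{IS1} K. Ito, E. Skibsted, \emph{Stationary scattering theory on manifolds, I}, arXiv:1602.07488.

\bibitem{IS2} K. Ito, E. Skibsted, \emph{Scattering theory for $C^2$ long-range potentials}, J. Spectr. Theory 15 (2025), 353--439.

\bibitem{K1} T. Kato, \emph{Integration of the equation of evolution in a Banach space}, J. Math. Soc. Japan 5 (1953), 208--234.

\bibitem{K2} T. Kato, \emph{Growth properties of solutions of the reduced wave equation with a variable coefficient}, Comm. Pure Appl. Math. 12 (1959), 403--425.

\bibitem{La} R. Lavine, \emph{Absolute continuity of positive spectrum for Schr\"odinger operators with long-range potentials}, J. Funct. Anal. 12 (1973), 30--54.

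\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV: Analysis of Operators}, Academic Press, 1978.

\end{thebibliography}
\end{document}
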